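# Bridgeland stability conditions for arbitrary B-fields and on some non-algebraic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective variety. We construct geometric stability conditions on the derived category of $X$ twisted by an arbitrary flat analytic gerbe, torsion or not. They have the standard large-volume central charge, and one volume threshold serves all gerbes. As applications, we obtain stability conditions on the following manifolds, which are in general not algebraic:

- Tate–Shafarevich twists of Beauville–Mukai systems with integral curves. These include non-projective hyper-Kähler manifolds of every dimension $2g\ge4$.
- Kähler torsors under abelian schemes over a projective base.

## 1. Introduction

Stability conditions [Bri07] were designed to describe D-branes on a Kähler manifold $X$ with a B-field $B\in H^2(X,\mathbb R)$. The branes form the category $\mathrm D(X,\alpha)$ of complexes twisted by the gerbe $\alpha=\exp(2\pi iB^{0,2})$. When $h^{0,2}(X)\neq0$ and $B$ is very general, $\alpha$ has infinite order.

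The existence problem has recently been solved in the algebraic setting. Following Liu's work on products with curves [Liu21], Cheng treated several families of hyper-Kähler and Calabi–Yau manifolds [Che25]. Li then treated all smooth projective varieties [Li26]. This was extended to projective families in [LLL+26], and the full support property was established in [Che26]. The closest result to ours is the theorem of Z. Li [ZLi26], which gives stability conditions on $\mathrm D(X,\alpha)$ for every Brauer class, that is, for torsion $\alpha$.

If $\alpha$ has infinite order, there is no nonzero $\alpha$-twisted vector bundle. Hence there is no Azumaya algebra or Severi–Brauer variety through which to reach a projective space. Such categories also arise from untwisted geometry, since non-algebraic torus fibrations are Fourier–Mukai dual to them [DP08, BB09]. In this paper we construct stability conditions on these categories for every B-field.

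### 1.1. Main applications

For a compact complex manifold $M$, let $\mathrm D(M)$ be the derived category of complexes with bounded coherent cohomology.

**Theorem 1.1 (Twisted Beauville–Mukai systems).** *Let $M_0\to\mathbb P^g$ be the compactified Jacobian of a complete linear system of curves of genus $g\ge2$ on a K3 surface, all of whose members are integral. Let $M$ be obtained by regluing $M_0$ along any cocycle of local holomorphic sections of the relative Jacobian. Then $\mathrm D(M)$ admits stability conditions.*

For a very general polarized K3 surface, this covers Markman's one-parameter family of hyper-Kähler manifolds of $\mathrm{K3}^{[g]}$-type [Mar14]. Its very general member is not projective.

**Theorem 1.2 (Kähler torsors).** *Let $M$ be a compact Kähler manifold which is an analytic torsor under an abelian scheme over a smooth projective variety. Then $\mathrm D(M)$ admits stability conditions.*

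### 1.2. Stability conditions for all B-fields

Call $\alpha\in H^2(X^{\rm an},\mathcal O^*)$ *flat* if its image in $H^3(X,\mathbb Z)$ is torsion. The flat classes are the products of Brauer classes with classes $\exp(2\pi iB^{0,2})$.

**Theorem 1.3.** *Let $X$ be a smooth complex projective variety with a very ample class $H$. There is a number $a_0=a_0(X,H)$ with the following property. For every $a\ge a_0$ and every flat class $\alpha$, the category $\mathrm D(X,\alpha)$ has a stability condition with central charge*
$$Z(E)=-\int_X e^{-iaH}\operatorname{ch}(E).$$
*All skyscraper sheaves are stable of phase $1$, and the support property holds with respect to the full numerical class of $\operatorname{ch}(E)$.*

The twisted Chern character is defined in Sections 2.2 and 3. To our knowledge, the independence of $a_0$ from $\alpha$ is new even for Brauer classes, and it is the key to the non-torsion case. The proof has three steps.

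**Step 1.** Hodge theory identifies $\mathrm D(X,\alpha)$ with a subcategory of $\mathrm D(X,\alpha_i)$, defined by a support condition, for a whole sequence of Brauer classes $\alpha_i$. We choose them so that $\alpha_i$-twisted sheaves violating the support condition have degree or rank tending to infinity.

**Step 2.** We construct stability conditions for Brauer classes, with all constants independent of the class. In large characteristic, the Frobenius pushforward of a twisted vector bundle has an endomorphism algebra whose regularity is bounded in terms of $(X,H)$ alone. We use it to induce a stability condition from $\mathbb P^n$.

**Step 3.** We prove a boundedness theorem for objects of bounded mass. It lets us pass to the limit twice, first as $p\to\infty$ and then as $i\to\infty$.

Step 1 is similar in spirit to Verbitsky's comparison of coherent sheaves on general K3 surfaces and tori [Ver08]. Step 2 adapts Polishchuk's inducing theorem [Pol07], Bridgeland's deformation argument [Bri07], and Frobenius vanishing arguments in the style of [Ara04]. The canonical filtration of $F^*F_*$ was applied to tilt stability in [LLPZ26].

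**Remark.** The limits are ultraproducts, followed by an abstract isomorphism of fields. The resulting stability conditions are therefore not canonical, and we make no claim about their moduli spaces or their continuity in $\alpha$. We do not settle existence on an arbitrary compact Kähler manifold.

### 1.3. Organization of the paper

Section 2 fixes notation, proves the inducing result, and collects estimates on projective space. Sections 3, 4 and 5 carry out the three steps. Section 6 contains the applications.

## 2. Preliminaries

### 2.1. Stability conditions

We use the notation of [Bri07]. For $\sigma=(\mathcal P,Z)$, the extreme phases of the Harder–Narasimhan (HN) factors $A_k$ of $E$ are $\phi^\pm(E)$, and the mass of $E$ is $m(E)=\sum|Z(A_k)|$. Stability conditions are required to satisfy the support property. We use three standard facts.

- Mass is subadditive in distinguished triangles [Ike21].
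- If $\phi^+(E)-\phi^-(E)\le w<1$, then $m(E)\le|Z(E)|/\cos(\pi w/2)$.
- The central charge takes finitely many values on objects of bounded mass.

All functors are derived, and $\mathbb D$ denotes Grothendieck duality.

### 2.2. Twisted sheaves

For an analytic class $\alpha$, $\mathrm D(X,\alpha)$ is the derived category of complexes of $\alpha$-twisted analytic sheaves with bounded coherent cohomology. A torsion class will always come with a lift to a $\mu_m$-gerbe. By GAGA, $\mathrm D(X,\alpha)$ is then the weight $1$ part of the algebraic derived category of the gerbe. It contains a nonzero vector bundle $V$, by Gabber's theorem.

Let $A^*\subset H^*(X,\mathbb Q)$ be the ring of algebraic classes, and fix a norm on $\operatorname{Hom}(A^*,\mathbb R)$. A $\mu_m$-gerbe has the same rational cohomology as $X$, so its complexes have Chern characters in $A^*$. Put
$$v(E)=\Big(\gamma\mapsto\int_X\operatorname{ch}(E)\gamma\Big)\in\operatorname{Hom}(A^*,\mathbb Q).$$

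Fix untwisted vector bundles $G_1,\dots,G_s$ whose Chern characters span $A^*$. By Riemann–Roch, $v(E)$ is determined by the integers $\chi(E\otimes V^\vee\otimes G_k)$, so for a fixed gerbe it lies in a lattice. The same formulas define $v(E)$, in the same lattice, after base change or specialization of $X$, $V$ and the $G_k$.

### 2.3. Inducing stability conditions

Let $f:Y\to X$ be a finite morphism of smooth projective varieties over an algebraically closed field. Let $\mathcal C$ and $\mathcal D$ be their derived categories, twisted by torsion classes. Let $U$ be a vector bundle on $Y$ of positive rank, twisted so that
$$\Psi=f_*(-\otimes U):\mathcal C\to\mathcal D$$
is defined. Write $\Psi^L$ for its left adjoint. We need a version of [Pol07, Theorem 2.1.2] which allows a small loss of phase.

**Proposition 2.1.** *Let $\tau=(\mathcal P,Z)$ be a stability condition on $\mathcal D$, and let $0\le\varepsilon\le\frac1{20}$. Suppose $\Psi\Psi^L\mathcal P(>\phi)\subset\mathcal P(>\phi-\varepsilon)$ for all $\phi$.*

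*(a) For every $\phi$ there is a bounded t-structure on $\mathcal C$ whose aisle $\mathcal U_\phi$ satisfies*
$$\Psi\,\mathcal U_\phi\subset\mathcal P(>\phi-\varepsilon),\qquad \mathcal U_\phi^\perp=\Psi^{-1}\mathcal P(\le\phi).$$
*In particular, if $\varepsilon=0$, all truncations of $\Psi E$ by phase are again of the form $\Psi E'$.*

*(b) If $\varepsilon>0$, there is a stability condition $\sigma$ on $\mathcal C$ with central charge $Z\circ\Psi$ such that, for $E\ne0$,*
$$|\phi^\pm_\sigma(E)-\phi^\pm_\tau(\Psi E)|\le3\varepsilon,\qquad m_\tau(\Psi E)\le2m_\sigma(E).$$

*Proof.* (a) In the quasi-coherent derived categories, the sets $\mathcal P(>\phi)$ and $\Psi^L\mathcal P(>\phi)$ generate t-structures [AJS03]. Write $\mathbf P(>\phi)$ for the aisle of the first and $\mathbf P(\le\phi)$ for its right orthogonal. Truncate $E\in\mathcal C$ for the second t-structure and apply $\Psi$. This gives a triangle
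$$A\to M\to B,\qquad M\in\mathcal D,\quad A\in\mathbf P(>\phi-\varepsilon),\quad B\in\mathbf P(\le\phi).$$
Since $\Psi$ detects boundedness and coherence, it suffices to show that $A\in\mathcal D$.

The part of $M$ of phase $>\phi$ lifts to $A$, and $A\to M$ factors through the part of phase $>\phi-\varepsilon$. So we may assume $M\in\mathcal P(\phi-\varepsilon,\phi]$.

In the heart $\mathcal P(\phi-\frac12,\phi+\frac12]$, consider the subobjects $N\subset M$ which lie in $\mathcal P(>\phi-\varepsilon)$ and map to zero in $B$. Both $N$ and $M/N$ have phases in $(\phi-\varepsilon,\phi+\frac12]$, so their masses are bounded. Hence there is a maximal such $N$.

Suppose $P\in\mathcal P(>\phi-\varepsilon)$ and $P\to M\to B$ is zero. The cone of the map from $P$ to its image in $M$ has phases $>\phi+\frac12$, so that image also maps to zero in $B$. Applying this to $P\oplus N$ shows that $P\to M$ factors through $N$.

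Lift $N\to M$ to $A$, and let $Q\in\mathbf P(>\phi-\varepsilon)$ be the cone. There is a triangle $Q\to M/N\to B$. Given $P\to Q$ with $P\in\mathcal P(>\phi-\varepsilon)$, pull back $M\to M/N$ to an extension $P'$ of $P$ by $N$. Then $P'\to B$ is zero, so $P'\to M$ factors through $N$. Thus $P\to M/N$ factors through $N[1]$, and is zero. As $\operatorname{Hom}(P,B[-1])=0$, the map $P\to Q$ is zero. Therefore $Q=0$ and $A=N$.

The t-structure is bounded because $\Psi^{-1}\mathcal P(>\phi)\subset\mathcal U_\phi$.

(b) Write $Z$ also for $Z\circ\Psi$, and put $\mathcal Q(s,t]=\mathcal U_s\cap\mathcal U_t^\perp$. Then $\Psi\mathcal Q(s,t]\subset\mathcal P(s-\varepsilon,t]$.

*The heart.* In the heart $\mathcal B=\mathcal Q(-\frac12,\frac12]$, let $\mathcal T$ consist of the objects whose nonzero quotients all have $\operatorname{Im}Z>0$. Let $\mathcal F$ consist of those whose subobjects all have $\operatorname{Im}Z\le0$. Then
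$$\mathcal Q(\varepsilon,\tfrac12]\subset\mathcal T\subset\mathcal Q(0,\tfrac12],\qquad \mathcal Q(-\tfrac12,0]\subset\mathcal F\subset\mathcal Q(-\tfrac12,\varepsilon].$$

For $E\in\mathcal B$, let $E'\subset E''$ be its truncations in $\mathcal U_\varepsilon$ and $\mathcal U_0$. Replacing a subobject $A\subset E$ by $A+E'$, and then by its truncation in $\mathcal U_0$, does not decrease $\operatorname{Im}Z(A)$. Afterwards $A$ and $E''/A$ lie in $\mathcal Q(0,\frac12]$, so $Z(A)$ takes finitely many values. Hence $\operatorname{Im}Z$ attains its maximum on subobjects of $E$, and there is a minimal maximizer $A$. It satisfies $A\in\mathcal T$ and $E/A\in\mathcal F$.

So $(\mathcal T,\mathcal F)$ is a torsion pair. Its tilt $\mathcal A=\langle\mathcal F[1],\mathcal T\rangle$ satisfies
$$\mathcal Q(\varepsilon,1]\subset\mathcal A\subset\mathcal Q(0,1+\varepsilon],$$
and the inclusions above show that $Z$ is a stability function on $\mathcal A$.

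*HN filtrations.* Fix $E\in\mathcal A$, and consider subobjects $A$ with $\operatorname{Re}Z(A)$ bounded above. Let $A'\subset E'$ be the parts of $A$ and $E$ in the torsion class $\mathcal F[1]$. Both $\Psi A'$ and $\Psi(E'/A')$ lie in $\mathcal P(\frac12-\varepsilon,1+\varepsilon]$, so $\Psi A'$ has bounded mass. Next, $\Psi(A/A')\in\mathcal P(-\varepsilon,\frac12]$ has $\operatorname{Re}Z$ and $\operatorname{Im}Z$ bounded above, so it too has bounded mass. Thus $Z(A)$ takes finitely many values, and HN filtrations exist by [Bay19, Section 3].

*Phases.* Let $E\in\mathcal A$ be semistable of phase $\phi$. For $\varepsilon\le s\le1$, its truncation triangle for $\mathcal U_s$ is a short exact sequence in $\mathcal A$. A nonzero subobject obtained with $s=\phi+2\varepsilon$ would destabilize $E$, as would a nonzero quotient obtained with $s=\phi-\varepsilon$. When these values of $s$ are outside $[\varepsilon,1]$, use $\mathcal A\subset\mathcal Q(0,1+\varepsilon]$ instead. In all cases
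$$\Psi E\in\mathcal P(\phi-3\varepsilon,\phi+3\varepsilon].$$
This gives the mass inequality, and with it the support property.

It also gives $\phi^+_\tau(\Psi E)\le\phi^+_\sigma(E)+3\varepsilon$ for every $E$. Suppose $\phi_\sigma^+(E)>\phi^+_\tau(\Psi E)+3\varepsilon$, and let $E_1$ be the first HN factor of $E$. Then $\Psi E_1\to\Psi E$ is zero, so $\Psi E_1$ is a summand of $\Psi(E/E_1)[-1]$. This is impossible because $6\varepsilon<1$. The argument for $\phi^-$ is symmetric. ∎

### 2.4. Projective space

We need Li's stability conditions with estimates that do not depend on the ground field. For $F\in\mathrm D(\mathbb P^n)$ put $h(F)=\sum_q\sum_{j=0}^nh^q(F(j))$.

**Proposition 2.2.** *Fix $n$ and $0<\eta\le\frac1{20}$. For every sufficiently large $a$ there are constants $j_0$ and $C_0$ with the following property. Over every algebraically closed field of characteristic $\ne2$, there is a stability condition $\tau$ on $\mathbb P^n$ with central charge $-\int e^{-iaH}\operatorname{ch}(F)\operatorname{td}(\mathbb P^n)$ such that:*

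*(i) Tensoring with $\mathcal O(\pm1)$ changes $\phi^\pm$ by at most $\eta$.*

*(ii) Sheaves lie in $\mathcal P(\le1+\eta)$, and $\mathcal P(0,1]\subset\mathrm D^{[-n-1,1]}$. Sheaves of finite length lie in $\mathcal P[1-\eta,1+\eta]$, as do $\mathcal O(j)$ and $\mathcal O(-j)[n]$ for $j\ge j_0$.*

*(iii) $h(F)\le C_0\,m(F)$ for all $F$.*

*(iv) If $\operatorname{supp}F$ has dimension $d\ge1$, and some cohomology sheaf of $F$ has multiplicity at least $r$ in dimension $d$, then $m(F)\ge4r$.*

*Proof.* Let $C$ be an elliptic curve, and let $\Theta=\sum\Theta_k$ be the product polarization on $C^n$. We use the following results of [Liu21], [Li26] and [LLL+26, Sections 4–5].

- There is a continuous family of $\mathfrak S_n$-invariant stability conditions $\sigma^z$ on $C^n$, for $\operatorname{Im}z>0$, with central charges $Z_z=-\int e^{-z\Theta}\operatorname{ch}$. Tensoring with a line bundle of class $\Theta$ takes $\sigma^z$ to $\sigma^{z+1}$.
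- Points are stable of phase $1$. Line bundles of class $j\Theta$ are stable of phase $1+\frac n\pi\arg(j-z)$, with the argument in $(-\pi,0)$.
- Let $\pi:C^n\to\mathbb P^n$ be the quotient by $(\mathbb Z/2)^n\rtimes\mathfrak S_n$, so that $\pi^*H=2\Theta$. Declaring $F$ semistable when $\pi^*F$ is semistable defines a stability condition on $\mathbb P^n$.

Write $-\int e^{-\sum z_k\Theta_k}\operatorname{ch}(E)=u_0-z_nu_1$, where $u_0$ and $u_1$ do not involve $z_n$. Liu's quadratic inequality, written $bc-ad\ge0$ in [Liu21, Section 5], says that $\operatorname{Im}(u_0\bar u_1)\le0$ for semistable $E$. Hence $|u_1|\le|Z_z(E)|/\operatorname{Im}z$. By symmetry and continuity, every $\sigma^z$-semistable $E$ satisfies
$$|\partial_zZ_z(E)|\le\frac n{\operatorname{Im}z}|Z_z(E)|.$$
Apply Bridgeland's deformation theorem to short segments. It follows that, for every object, $\pi\phi^\pm$ and $\log m$ are $n$-Lipschitz for the metric $|dz|/\operatorname{Im}z$.

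Now descend to $\mathbb P^n$, divide the central charge by $\deg\pi$, and take $z=2ia$. Tensoring with $\mathcal O(\pm1)$ changes phases by $O(1/a)$, and
$$m(F(-b))\le e^n\,m(F)\qquad(0\le b\le a).\tag{2.1}$$
For semistable $F$, Cauchy's estimate on the disc $|w-z|\le a$ gives $|\partial_z^kZ_z(F)|\le O(a^{-k})|Z_z(F)|$. The implied constants depend only on $n$.

Inserting $\operatorname{td}(\mathbb P^n)$ adds to $Z_z$ a fixed linear combination of its derivatives. The deformation theorem therefore gives $\tau$, with phases changed by $O(1/a)$ and masses changed by a factor $1+O(1/a)$. This proves (i). It also proves (ii), where the first two assertions follow by testing against the stable objects $\mathcal O_x$.

For (iii), we induct on $d$ for objects $F$ pushed forward from a linear $\mathbb P^d$. By (i) and the Koszul resolution, Proposition 2.1(a) applies to $\mathbb P^d\subset\mathbb P^n$ with $\varepsilon=0$. So we may assume that $F$ is semistable, of phase $\phi$. By (ii) and Serre duality,
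$$H^q(F(-j_0))=0\ \text{ if }\phi+q<1-\eta,\qquad H^q(F(j_0))=0\ \text{ if }\phi+q>1+\eta.$$
A hyperplane section of $F$ has mass $O(m(F))$, and induction applies to it. This bounds $h^q(F(j))$ for all but one value of $q$. The remaining value is controlled by $\chi(F(j))$, which is $O(m(F))$ by Cauchy's estimate.

For (iv), cut $F$ by $d$ general forms of degree $b=\lfloor a\rfloor$. The result has finite support and total length at least $rb^d$. By (ii), its mass is at least $rb^d$. By (2.1), its mass is at most a constant depending on $n$ times $m(F)$. So (iv) holds for large $a$. ∎

## 3. Gerbes of infinite order

Write $e(B)=\exp(2\pi iB^{0,2})$ for $B\in H^2(X,\mathbb R)$. Fix a flat class $\alpha$.

**Lemma 3.1.** *There are a Hodge substructure $T\subset H^2(X,\mathbb Q)$ with no nonzero Hodge class, a torsion class $\alpha_0$, and $\kappa_0\in T_{\mathbb R}$ such that $\alpha=\alpha_0e(\kappa_0)$ and every coherent $\alpha$-twisted sheaf has support in*
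$$\mathcal W=\{Z\subset X\text{ closed algebraic}\ :\ T\to H^2(Z,\mathbb Q)\text{ is zero}\}.$$
*Moreover, $Z\in\mathcal W$ if and only if the $2$-forms in $T^{2,0}$ restrict to zero on the smooth locus of $Z$. In particular, $\mathcal W$ is closed under finite unions.*

*Proof.* Consider morphisms $g:W\to X$, with $W$ smooth projective and possibly disconnected, such that $g^*\alpha$ is torsion. Choose $g_0$ among them so that the kernel $T$ of $g_0^*$ on $H^2(X,\mathbb Q)$ is minimal. Taking disjoint unions shows that $g^*T=0$ for every such $g$. This applies to all curves, so $T$ has no nonzero Hodge class.

Write $\alpha=\alpha_1e(B)$ with $\alpha_1$ torsion. Then $g_0^*B$ is the sum of a rational class and a real $(1,1)$-class. By semisimplicity we may take these to be $g_0^*B_0$ and $g_0^*B_1$, with $B_0$ rational and $B_1$ of type $(1,1)$. Put $\alpha_0=\alpha_1e(B_0)$ and $\kappa_0=B-B_0-B_1$.

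By [Del74, Proposition 8.2.7], a class on $X$ vanishes on $Z$ if and only if it vanishes on a resolution $g:W\to Z$. If $g^*T^{2,0}=0$, then $g^*T$ is a quotient of $T$ of type $(1,1)$, so it is zero. This proves the description by forms.

Finally, let $Z$ be a component of the support of an $\alpha$-twisted sheaf. The sheaf pulls back to a sheaf of some rank $r>0$ on a resolution $g:W\to Z$. Its determinant trivializes $g^*\alpha^r$. Hence $g^*T=0$. ∎

Let $\mathrm D_{\mathcal W}$ denote the full subcategory of complexes with support in $\mathcal W$.

**Lemma 3.2.** *For every $\kappa\in T_{\mathbb R}$ there is an equivalence*
$$\Theta_\kappa:\mathrm D_{\mathcal W}(X,\alpha_0)\xrightarrow{\ \sim\ }\mathrm D_{\mathcal W}(X,\alpha_0e(\kappa)),$$
*given on each support by tensoring over $\mathbb C$ with a twisted local system of rank one.*

*Suppose $\kappa$ is rational, and $g:W\to X$ is a morphism from a smooth projective variety with image in $\mathcal W$. Then $\Theta_\kappa(g_*E)=g_*(E\otimes L_g)$ for a twisted line bundle $L_g$ with $c_1(L_g)=0$.*

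*Proof.* Represent $\kappa$ by a real singular cocycle. It vanishes on every $2$-cycle contained in a member of $\mathcal W$. Since $\mathcal W$ is closed under finite unions, there is a single real $1$-cochain $\theta$ on $X$ such that $d\theta=\kappa$ on every simplex contained in a member of $\mathcal W$.

On a good cover $\{U_a\}$, write $\kappa=d\lambda_a$ and $\lambda_a-\lambda_b=d\mu_{ab}$. The constants $\exp2\pi i(\mu_{ab}+\mu_{bc}+\mu_{ca})$ represent $e(\kappa)$.

For $Z\in\mathcal W$, the cochain $\lambda_a-\theta$ is closed on $Z\cap U_a$. Its exponential is the parallel transport of a rank one local system $\mathbb L_a$ with stalks $\mathbb C$. The numbers $\exp(2\pi i\mu_{ab})$ give isomorphisms $\mathbb L_b\to\mathbb L_a$. We obtain an $e(\kappa)$-twisted local system $\mathbb L$ on $Z$, strictly compatible with inclusions $Z\subset Z'$.

Tensoring with $\mathbb L$ is an exact equivalence on twisted $\mathcal O_X$-modules supported on $Z$. The derived category of such modules embeds fully faithfully in the derived category of all twisted modules. Taking the union over $Z$ gives $\Theta_\kappa$.

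If $\ell\kappa$ is integral, choose $\kappa$, $\lambda_a$ and $\mu_{ab}$ with values in $\frac1\ell\mathbb Z$. This lifts $e(\kappa)$ to a $\mu_\ell$-gerbe, and $\mathbb L^{\otimes\ell}$ is an untwisted local system. So $L_g=\mathcal O_W\otimes g^{-1}\mathbb L$ has vanishing rational first Chern class. ∎

The two lemmas give
$$\mathrm D(X,\alpha)\simeq\mathrm D_{\mathcal W}(X,\alpha_0).\tag{3.1}$$
We define $\operatorname{ch}$ and $v$ on $\mathrm D(X,\alpha)$ through this equivalence.

**Lemma 3.3.** *For every $d$ there is $\kappa_d\in T$ with the following property. If an integral subvariety $Z$ of degree at most $d$ carries an $\alpha_0e(\kappa_d)$-twisted sheaf of rank $1\le r\le d$, then $Z\in\mathcal W$.*

*Proof.* Points and curves lie in $\mathcal W$, so assume $\dim Z\ge2$. On the lattice $T_{\mathbb Z}$ of integral classes in $T$, consider the integral form
$$q_Z(x,y)=\int_Zx\,y\,H^{\dim Z-2}.$$
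If $Z\notin\mathcal W$, then $q_Z(\omega,\bar\omega)>0$ for some $\omega\in T^{2,0}$, so $q_Z\ne0$. Subvarieties of degree at most $d$ have finitely many homology classes, so they give finitely many forms.

Choose $\lambda\in T_{\mathbb Z}$ outside the radicals of the nonzero forms. For each such form $q$, choose $\lambda_q\in T_{\mathbb Z}$ with $q(\lambda,\lambda_q)\ne0$. Let $m$ be the order of $\alpha_0$. Let $\ell$ be a prime larger than $d$, $m$ and all $|q(\lambda,\lambda_q)|$, and put $\kappa_d=\lambda/\ell$.

Suppose $Z\notin\mathcal W$ carries such a sheaf, and let $g:W\to Z$ be a resolution. Taking the determinant gives
$$\tfrac{mr}\ell\,g^*\lambda=u+w,$$
with $u$ integral and $w$ a Hodge class. Pairing $w$ with $g^*(xH^{\dim Z-2})$, for $x\in T$, is a morphism of Hodge structures $T\to\mathbb Q(-1)$, so it is zero. Hence $\ell$ divides $mr\,q(\lambda,\lambda_q)$ for $q=q_Z$, a contradiction. ∎

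## 4. Constructions in positive characteristic

From now on $n=\dim X$ and $\delta=\frac1{10}$.

### 4.1. Tame stability conditions

Let $W$ be smooth projective of dimension at most $n$, with a very ample line bundle $A$ and a morphism $g:W\to X$.

A vector bundle $\mathcal E$ on $W$ has *height at most $c$* if there is an exact sequence $P_n\to\dots\to P_0\to\mathcal E\to0$ whose terms are sums of line bundles $A^{-b}$ with $0\le b\le c$.

The triple $(W,g,A)$ has *complexity at most $c$* if the following bundles have height at most $c$:

- all exterior powers of $\Omega_W$ and of $g^*\Omega_X$;
- $\omega_W^{-1}$ and $g^*\omega_X^{-1}$;
- $g^*\mathcal O(-k)$ for $0\le k\le n$.

Every triple has finite complexity.

**Definition 4.1.** Fix a $\mu_m$-gerbe on $X$, and let $L$ be a line bundle on its pullback to $W$. The pair $(g,L)$ is *positive* if $g_*L$ is a sheaf and $c_1(L)-(n+3)^2cA$ is ample, for some $A$ and some integer $c$ bounding the complexity of $(W,g,A)$.

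Positivity is preserved by field isomorphisms, by spreading out, and by tensoring with the line bundles $L_g^{\pm1}$ of Lemma 3.2.

**Definition 4.2.** A stability condition on a torsion-twisted derived category of $X$ is *$C$-tame* if the following hold.

- **(T1)** $\|v(E)\|\le C|Z(E)|$ for all semistable $E$.
- **(T2)** Tensoring with $\mathcal O(\pm1)$ changes $\phi^\pm$ by at most $\delta$.
- **(T3)** $\mathcal P(0,1]\subset\mathrm D^{[-C,C]}$, and sheaves of finite length lie in $\mathcal P[1-\delta,1+\delta]$.
- **(T4)** Objects whose support has positive dimension have mass at least $2$.
- **(T5)** Let $(g,L)$ be positive and $j\ge C$. If $L$ has weight $1$, then $g_*L(j)\in\mathcal P[1-\delta,1+\delta]$. If $L$ has weight $-1$, then $\mathbb D(g_*L(j))\in\mathcal P(\le1+\delta)$.

### 4.2. A vanishing lemma

Fix a $\mu_m$-gerbe $\alpha_0$, a vector bundle $V$ of weight $1$, and a finite linear projection $f:X\to\mathbb P^n$. Spread these data out over a finitely generated subring $R\subset\mathbb C$.

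On a geometric fibre of characteristic $p\nmid m$, the absolute Frobenius $F$ of the gerbe is finite and flat of degree $p^n$, and $F^*$ multiplies weights by $p$. Choose $0\le\nu<m$ with $\nu\equiv-p \pmod m$, and put
$$U=F_*(V^{\otimes\nu}).$$
This is a vector bundle of weight $-1$.

**Lemma 4.3.** *Let $(g,L)$ be a positive pair, spread out over a finitely generated $R$-algebra $R'$. Let $U'$ be $U$, $U^\vee$ or $U\otimes U^\vee$, according as $L$ has weight $1$, $-1$ or $0$. On all geometric fibres of sufficiently large characteristic,*
$$H^q\big(W,L\otimes g^*U'(-k)\big)=0\qquad(q>0,\ 0\le k\le n).$$

Only the lower bound on the characteristic depends on $V$. The positivity required of $L$ does not.

*Proof.* Call a collection of bundles $N_p$ on the fibres of characteristic $p$ *$c'$-small* if there is a finite set $\mathcal G$ of bundles over $R'$ with the following property. For every vector bundle $M$ on such a fibre,
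$$H^{>0}(G\otimes A^{-b}\otimes M)=0\ \text{ for all }G\in\mathcal G,\ 0\le b\le c'p\quad\Longrightarrow\quad H^{>0}(N_p\otimes M)=0.$$
The constants $c'$ add under tensor products. Smallness passes to extensions, and from the first $n+1$ terms of a left resolution to the bundle resolved. A fixed bundle is $0$-small. If $\mathcal E$ has height at most $c$, then $F^*\mathcal E$ is $c$-small. In particular, $\omega_W^{1-p}$ and $g^*\omega_X^{1-p}$ are $c$-small.

Let $\mathcal E$ be $\Omega_W$ or $g^*\Omega_X$, and let $\mathcal K=\ker(P_0\to\mathcal E)$. For $b\le np$, the Koszul resolution of $\operatorname{Sym}^b\mathcal E$ by the bundles $\Lambda^k\mathcal K\otimes\operatorname{Sym}^{b-k}P_0$ shows that it is $nc$-small.

The truncated symmetric algebra $\mathrm T(\mathcal E)=\operatorname{Sym}\mathcal E/(F^*\mathcal E)$ lives in degrees at most $np$. Its degree $b$ part has a Koszul resolution by the bundles $\operatorname{Sym}^{b-kp}\mathcal E\otimes F^*\Lambda^k\mathcal E$. So $\mathrm T(\mathcal E)$ is $(n+1)c$-small.

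For a bundle $N$ on a smooth variety, $F^*F_*N$ has a filtration with associated graded $N\otimes\mathrm T(\Omega)$ [Sun08]. It is induced by the powers of the ideal of the diagonal, so it exists for twisted bundles too. Put $S=F_*\omega_W^{1-p}$, and note that $U^\vee=F_*\big((V^\vee)^{\otimes\nu}\otimes\omega_X^{1-p}\big)$. We conclude that
$$F^*g^*U,\qquad F^*g^*U^\vee,\qquad F^*S$$
are all $(n+2)c$-small.

The trace $S\to\mathcal O_W$ is surjective, hence locally split. So the bar complex $\dots\to S^{\otimes2}\to S\to\mathcal O_W\to0$ is exact. With $N=L\otimes g^*U'(-k)$, it is thus enough to show $H^{>0}(N\otimes S^{\otimes(e+1)})=0$ for $0\le e\le n$. By the projection formula, this is the higher cohomology of
$$L^p\otimes F^*g^*U'(-k)\otimes(F^*S)^{\otimes e}\otimes\omega_W^{1-p}.$$
Here the twist by $\mathcal O(-k)$ is taken before applying $F^*$. The product of the factors after $L^p$ is $t$-small for $t=(n+3)^2c$.

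Finally, write $L^p\otimes A^{-b}=(L\otimes A^{-t})^p\otimes A^{tp-b}$. The bundle $L\otimes A^{-t}$ is ample. By relative Serre vanishing, the weight $0$ part of $G\otimes(L\otimes A^{-t})^p$ is $0$-regular for $A$, for every $G\in\mathcal G$ and all $p\gg0$. This gives the required vanishing for $b\le tp$. ∎

### 4.3. Uniform stability conditions

**Proposition 4.4.** *There is $a_0=a_0(X,H)$ such that for every $a\ge a_0$ there is $C=C(X,H,a)$ with the following property.*

*For every $\mu_m$-gerbe $\alpha_0$, each geometric fibre of sufficiently large characteristic $p$ carries an $\alpha_0$-twisted stability condition satisfying (T1)–(T4). Its central charge is*
$$Z_p(E)=-\int e^{-iaH}\operatorname{ch}(E)\gamma_p,\qquad\gamma_p\in A^*,\quad\lim_{p\to\infty}\gamma_p=1.$$
*For each positive pair spread out as in Lemma 4.3, (T5) holds for all sufficiently large $p$.*

*Proof.* Let $c$ bound the complexity of $(X,\mathrm{id},\mathcal O(1))$. Put
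$$t=(n+3)^2c+1,\qquad\varepsilon=\delta/7,\qquad\eta=\varepsilon/(t+n).$$
Choose $a_0$ so that Proposition 2.2 holds for this $\eta$ and all $a\ge a_0$. None of these choices involves $\alpha_0$.

Call a complex $F$ on $\mathbb P^n$ *regular* if $H^q(F(-k))=0$ for $q>0$ and $0\le k\le n$. The Koszul resolutions then give $H^{>0}(F\otimes\Omega^k(k))=0$. By Beilinson's resolution, $F$ is an iterated extension of objects $\mathcal O(-k)[e]$ with $0\le k\le n$ and $e\ge0$.

Let $\Psi=f_*(-\otimes U)$. Then $\Psi\Psi^L$ is the tensor product with $f_*(U\otimes U^\vee)$. By Lemma 4.3 for $L=\mathcal O(t)$, the sheaf $f_*(U\otimes U^\vee)(t)$ is regular. So $\Psi\Psi^L$ lowers phases by at most $(t+n)\eta=\varepsilon$. Apply Proposition 2.1(b), and divide the central charge by $\operatorname{rk}U$.

For an untwisted $G$, the projection formula and Riemann–Roch give
$$\frac{\chi(E\otimes G\otimes U)}{\operatorname{rk}U}=\frac{\chi\big(F^*(E\otimes G)\otimes V^{\otimes\nu}\big)}{p^n(\operatorname{rk}V)^\nu}=\int\operatorname{ch}(E)\operatorname{ch}(G)\gamma_p.\tag{4.1}$$
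Here $\gamma_p$ is obtained from $(\operatorname{ch}V/\operatorname{rk}V)^\nu\operatorname{td}(X)$ by dividing its codimension $k$ part by $p^k$. This gives the stated central charge.

Each $G_k$ of Section 2.2 lies in the thick subcategory generated by $\mathcal O,\dots,\mathcal O(n)$. By Proposition 2.2(iii),
$$|\chi(E\otimes G_k\otimes U)|\le C_1h(\Psi E)\le C_1C_0\,m_\tau(\Psi E),$$
with $C_1$ depending only on $(X,H)$. For semistable $E$, the right side is at most $2C_1C_0\operatorname{rk}U\,|Z_p(E)|$. Since $\gamma_p\to1$, (4.1) gives (T1) for large $p$, with a constant independent of $\alpha_0$.

Conditions (T2), (T3) and (T4) follow from parts (i), (ii) and (iv) of Proposition 2.2, together with Proposition 2.1(b). For (T4), note that the top multiplicities of the cohomology sheaves of $\Psi E$ are multiples of $\operatorname{rk}U$.

For (T5), suppose first that $L$ has weight $1$. By Lemma 4.3, $\Psi(g_*L)$ is a regular sheaf. Hence $\Psi(g_*L(j))\in\mathcal P_\tau[1-\eta,1+\eta]$ for $j\ge j_0+n$.

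If $L$ has weight $-1$, then $\Psi\mathbb D(g_*L(j))=\mathbb D\big(f_*(g_*L\otimes U^\vee)(j)\big)$. This is an iterated extension of objects $\mathcal O(k-j-n-1)[n-e]$ with $0\le k\le n$ and $e\ge0$, so it lies in $\mathcal P_\tau(\le1+\eta)$. In both cases Proposition 2.1(b) finishes the proof. ∎

## 5. Limits of stability conditions

### 5.1. Ultraproducts

Fix a nonprincipal ultrafilter on $\mathbb N$. Limits and the words "almost all" refer to it. We work in one of two settings.

**Setting I.** Let $\alpha_0$ and $R$ be as in Section 4.2. Choose closed points of $\operatorname{Spec}R$, indexed by $i\ge1$, such that each nonzero element of $R$ vanishes at only finitely many of them. Let $k_i$ be the algebraic closures of their residue fields. Put $\alpha_i=\alpha_0$ and $\Theta_i=\mathrm{id}$, and let $\mathcal W$ consist of all closed subsets.

**Setting II.** Let $R=k_i=\mathbb C$. Take $\alpha_0$ and $\mathcal W$ from Lemma 3.1. Put $\alpha_i=\alpha_0e(\kappa_i)$ and $\Theta_i=\Theta_{\kappa_i}$, with $\kappa_i$ from Lemma 3.3.

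In both settings write $X_i=X_{k_i}$, and let $\mathbb K$ be the ultraproduct of the $k_i$. It contains $R$ and is algebraically closed, of characteristic $0$ and of cardinality $2^{\aleph_0}$.

Anything of finite presentation over $\mathbb K$ is defined over a finitely generated subalgebra, so it has a *specialization* over $k_i$ for almost all $i$. A closed subset of $X_{\mathbb K}$ belongs to $\mathcal W$ if almost all its specializations do. Put
$$\mathcal D_{\mathbb K}=\mathrm D_{\mathcal W}(X_{\mathbb K},\alpha_0).$$

**Lemma 5.1.** *Specialization is a fully faithful exact functor from $\mathrm D(X_{\mathbb K},\alpha_0)$ to the ultraproduct of the categories $\mathrm D(X_i,\alpha_0)$, and it commutes with taking cohomology sheaves. Its image contains every sequence $(E_i)$ with cohomology in a fixed range of degrees for which $\sum_q\sum_{j=0}^nh^q(E_i\otimes V^\vee(j))$ is bounded.*

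*Proof.* The first assertions follow from generic flatness and base change.

The bundle $G=\bigoplus_{j=0}^nV(-j)$ is a generator, so the structure sheaf of the diagonal lies in the thick subcategory generated by $G^\vee\boxtimes G$. Hence $E_i$ is a summand of an object built from fixed shifts of $G\otimes\operatorname{RHom}(G,E_i)$ by a fixed number of cones. By hypothesis, the sequence $G\otimes\operatorname{RHom}(G,E_i)$ lies in the image. The image is thick, since the source is idempotent complete. ∎

**Lemma 5.2.** *Over $\mathbb K$ or $\mathbb C$, consider a class of weight $1$ complexes which is closed under extensions, summands, $[1]$ and twists by $\mathcal O(\pm1)$. Suppose it contains $g_*L$ for every positive pair of weight $1$ with image in $\mathcal W$. Then it contains $\mathrm D^{\le0}_{\mathcal W}$. The same holds in weight $-1$.*

*Proof.* By Noetherian induction it suffices to treat a sheaf $E$ of rank $r>0$ on an integral $Z\in\mathcal W$. Choose a smooth projective alteration $g:W\to Z$ which splits the Brauer class. There is a line bundle $L$ of weight $1$ such that $(g,L)$ is positive. Let $r'$ be the rank of $g_*L$ on $Z$.

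The sheaves $(g_*L)^{\oplus r}$ and $E^{\oplus r'}$ are generically isomorphic. So for $b\gg0$ there is a map $(g_*L)^{\oplus r}(-b)\to E^{\oplus r'}$ whose kernel and cokernel have smaller support. Thus $E^{\oplus r'}$ is an iterated extension of the source, the kernel shifted by $[1]$, and the cokernel. ∎

The proof also shows that the twists of the sheaves $g_*L$ span the rational Grothendieck group. By Lemma 3.2 and Grothendieck–Riemann–Roch, it follows that $v(\Theta_iE)=v(E)$.

### 5.2. Objects of bounded mass

Suppose we are given stability conditions $\sigma_i=(\mathcal P_i,Z_i)$ on $\mathrm D(X_i,\alpha_i)$ with the following properties.

- They satisfy (T1)–(T4) with a common constant $C$.
- The $Z_i$ factor through $v$ and converge to $Z=-\int e^{-iaH}\operatorname{ch}$.
- For each positive pair over $\mathbb K$ with image in $\mathcal W$, and each $j\ge C$, the object in (T5) has the required phases after specializing and applying $\Theta_i$, for almost all $i$.

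In the ultraproduct of the categories $\mathrm D(X_i,\alpha_i)$, let $\mathcal C$ be the full subcategory of sequences whose masses and phases are bounded. It is thick. By (T1) and (T2), it is stable under twists by $\mathcal O(\pm1)$.

**Proposition 5.3.** *The functor $E\mapsto(\Theta_iE_i)$ is an equivalence $\mathcal D_{\mathbb K}\simeq\mathcal C$.*

*Proof.* The functor is fully faithful by Lemma 5.1. By (T5), it sends $g_*L(j)$ into $\mathcal C$ for $j\ge C$. By Lemma 5.2, it sends all of $\mathcal D_{\mathbb K}$ into $\mathcal C$.

Lemma 5.2 and (T5) also give the following. Let $G$ and $G'$ be objects of $\mathrm D^{\le0}_{\mathcal W}$ over $\mathbb K$, of weights $1$ and $-1$. For each sufficiently large $j$ and almost all $i$,
$$\Theta_iG_i(j)\in\mathcal P_i(\ge1-\delta),\qquad\Theta_i\mathbb D(G'_i(j))\in\mathcal P_i(\le1+\delta).\tag{5.1}$$

We prove essential surjectivity by induction on $d$, for sequences $(E_i)\in\mathcal C$ pushed forward from smooth linear sections $Y_i\subset X_i$ of dimension $d$. The case $d=-1$ is trivial.

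By (T2) and the Koszul resolution, Proposition 2.1(a) applies to $Y_i\subset X_i$ with $\varepsilon=0$. Cutting $E_i$ into boundedly many pieces, we may therefore assume
$$\phi^+(E_i)-\phi^-(E_i)\le\delta.$$
By (T3), the cohomology sheaves of $E_i$ lie in a fixed range of $N$ degrees.

*Step 1: the support.* Let $Z_i$ be the reduced union of the positive-dimensional components of the supports of the sheaves $\mathcal H^q(E_i)$, and let $I_i$ be its ideal. As $q$ and $m$ vary, the sheaves $\mathcal H^q(E_i)$ and $\mathcal H^q(E_i)/I_i^m\mathcal H^q(E_i)$ have finitely many associated points in total. Choose a general hyperplane $H_i=\{s_i=0\}$ avoiding them, with $Y_i\cap H_i$ smooth.

The sequence $(E_i|_{H_i})$ lies in $\mathcal C$, so it comes from $\mathcal D_{\mathbb K}$ by induction. Its cohomology sheaves are $\mathcal H^q(E_i)|_{H_i}$. The functors $\Theta_i$ preserve supports, annihilators and generic lengths. A general hyperplane section preserves the degree and the generic length of each positive-dimensional component. It follows that:

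- the components of $Z_i$ are bounded in number and in degree;
- each of them carries an $\alpha_i$-twisted sheaf of bounded positive rank;
- some fixed power $I_i^m$ annihilates all the sheaves $\mathcal H^q(E_i)|_{H_i}$.

By the first point, the $Z_i$ form a bounded family [SGA6, Exposé XIII, §6]. So they are the specializations of a closed subset $Z\subset X_{\mathbb K}$. In Setting II, the second point and Lemma 3.3 give $Z\in\mathcal W$. Thus in both settings $E_i=\Theta_iE_i'$ for some $E_i'\in\mathrm D_{\mathcal W}(X_i,\alpha_0)$.

Put $\mathcal H=\bigoplus_q\mathcal H^q(E_i')$. The third point says that $I_i^m\mathcal H\subset s_i\mathcal H(-1)$. Since $s_i$ is a nonzerodivisor on $\mathcal H/I_i^m\mathcal H$, we get $I_i^m\mathcal H=s_iI_i^m\mathcal H(-1)$. By Nakayama's lemma, the support of $I_i^m\mathcal H$ misses $H_i$, so it is finite. Hence $\mathcal H$ is annihilated by an ideal $J_i\subset I_i^m$ of finite colength. We have no bound on this colength.

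*Step 2: vanishing.* If $J_i$ annihilates a sheaf $M$, then $J_i\otimes M\to M$ is zero in the derived category. By induction on the number of cohomology sheaves, $J_i^{\otimes N}\otimes E_i'\to E_i'$ is zero. Put
$$K_i'=\operatorname{Cone}(J_i^{\otimes N}\to\mathcal O),\qquad K_i=\operatorname{Cone}\big((I_i^m)^{\otimes N}\to\mathcal O\big).$$
Then $E_i'$ is a summand both of $E_i'\otimes K_i'$ and of $R\mathcal Hom(K_i',E_i')$.

There is a triangle $Q_i\to K_i'\to K_i$, in which $Q_i\in\mathrm D^{\le0}$ has finite support. The $K_i$ are the specializations of one object of $\mathrm D^{\le0}$ supported on $Z$. Apply (5.1) to its tensor products with $V$ and $V^\vee$, and apply (T3) to those of $Q_i$. We obtain a fixed $j_1\ge n$ such that, for almost all $i$,
$$\Theta_i\big(K_i'\otimes V(j_1)\big)\in\mathcal P_i(\ge1-\delta),\qquad\Theta_i\mathbb D\big(K_i'\otimes V^\vee(j_1)\big)\in\mathcal P_i(\le1+\delta).$$

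Now $H^q(E_i'\otimes V^\vee(-j_1))$ is a summand of $\operatorname{Hom}(K_i'\otimes V(j_1),E_i'[q])$. By Serre duality, the dual of $H^q(E_i'\otimes V^\vee(j_1))$ is a summand of $\operatorname{Hom}\big(E_i'[q],\mathbb D(K_i'\otimes V^\vee(j_1))\big)$. Therefore
$$\begin{aligned}H^q(E_i'\otimes V^\vee(-j_1))&=0&&\text{if }\phi^+(E_i)+q<1-\delta,\\ H^q(E_i'\otimes V^\vee(j_1))&=0&&\text{if }\phi^-(E_i)+q>1+\delta.\end{aligned}$$
Since $3\delta<1$, at most one integer $q$ satisfies neither condition.

*Step 3: boundedness.* For $|j|\le j_1$, the cohomology of $E_i'|_{H_i}\otimes V^\vee(j)$ has bounded dimension. The hyperplane sequences and Step 2 therefore bound $h^q(E_i'\otimes V^\vee(j))$ for all but one value of $q$. The remaining value is controlled by $\chi(E_i'\otimes V^\vee(j))$. This is a fixed linear function of $v(E_i')=v(E_i)$, which is bounded by (T1). By Lemma 5.1, $(E_i')$ comes from $\mathcal D_{\mathbb K}$. ∎

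**Corollary 5.4.** *The category $\mathcal D_{\mathbb K}$ has a stability condition with central charge $Z$ satisfying (T1)–(T5), for pairs with image in $\mathcal W$, with constant $C+1$. All skyscraper sheaves are stable of phase $1$.*

*Proof.* Let $\mathcal P(\phi)$ consist of $0$ and the objects $E$ with $\lim\phi^\pm(\Theta_iE_i)=\phi$. Morphisms from higher to lower phase vanish, by full faithfulness.

Let $E\ne0$. For each $i$, choose an HN factor of $\Theta_iE_i$ of least mass. By Proposition 5.3 these factors come from one object of $\mathcal D_{\mathbb K}$, so almost all of them have the same nonzero class $v$. By (T1), their masses are bounded away from zero.

Hence the number of HN factors is bounded, and so is constant for almost all $i$. By Proposition 5.3 again, the HN filtrations come from a filtration of $E$. Merging the factors with equal limiting phases gives an HN filtration for $\mathcal P$.

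The phases, masses and central charges on $\mathcal D_{\mathbb K}$ are the limits of those for $\sigma_i$. So (T1)–(T5) pass to the limit, with $C+1$ allowing for the open endpoint in (T3). In particular $(\mathcal P,Z)$ is a stability condition with the support property.

By (T3), a skyscraper sheaf has mass at most $1/\cos(\pi\delta)<2$. By (T4), its stable factors have finite support. By (T3), the mass of a complex with finite support is at least its total length. So there is only one stable factor, and its phase is $1$. ∎

### 5.3. Proof of Theorem 1.3

Take $a\ge a_0$ and $C$ as in Proposition 4.4.

*Torsion classes.* Let $\alpha_0$ be any $\mu_m$-gerbe. In Setting I, Proposition 4.4 supplies the stability conditions required in Section 5.2. Corollary 5.4 gives a $(C+1)$-tame stability condition on $\mathrm D(X_{\mathbb K},\alpha_0)$ with central charge $Z$.

The fields $\mathbb K$ and $\mathbb C$ are algebraically closed, and both have transcendence degree $2^{\aleph_0}$ over the fraction field of $R$. So they are isomorphic over $R$. The resulting equivalence $\mathrm D(X_{\mathbb K},\alpha_0)\simeq\mathrm D(X,\alpha_0)$ preserves $v$, skyscraper sheaves, and every notion occurring in (T1)–(T5). Thus every torsion class has a stability condition as in the theorem, and all of them are $(C+1)$-tame.

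*Arbitrary flat classes.* In Setting II, let $\sigma_i$ be the stability condition just constructed for $\alpha_i$. By Lemma 3.2 and duality,
$$\Theta_i(g_*L)=g_*(L\otimes L_g),\qquad\Theta_i\mathbb D(g_*L)=\mathbb D\,g_*(L\otimes L_g^{-1}),$$
in weights $1$ and $-1$ respectively. These pairs are positive whenever $(g,L)$ is. So the hypotheses of Section 5.2 hold, and Corollary 5.4 gives a stability condition on $\mathrm D_{\mathcal W}(X_{\mathbb K},\alpha_0)$.

Choose a countable subfield $k_0\subset\mathbb C$ over which $X$, $H$, $\alpha_0$, $V$, the $G_k$, and a basis of $T^{2,0}\subset H^0(X,\Omega_X^2)$ are all defined. By Lemma 3.1, membership in $\mathcal W$ is expressed by the vanishing of these forms, over $\mathbb K$ as over $\mathbb C$. A $k_0$-isomorphism $\mathbb K\simeq\mathbb C$ therefore gives an equivalence
$$\mathrm D_{\mathcal W}(X_{\mathbb K},\alpha_0)\simeq\mathrm D_{\mathcal W}(X,\alpha_0)$$
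which preserves $v$ and skyscraper sheaves. We conclude by (3.1). ∎

## 6. Applications: stability conditions on non-algebraic manifolds

### 6.1. Twisting Fourier–Mukai equivalences

The following construction goes back to [DP08, BB09].

**Proposition 6.1.** *Let $M_0\to S$ and $Y\to S$ be flat morphisms of smooth projective varieties. Let $P$ be a sheaf on $M_0\times_SY$, flat over $Y$, which induces an equivalence $\mathrm D(Y)\simeq\mathrm D(M_0)$.*

*Let $M$ be obtained by regluing $M_0$ over an analytic cover $\{S_a\}$, along a cocycle of automorphisms $t_{ab}$ over $S_{ab}$. Suppose that*
$$(t_{ab}\times\mathrm{id})^*P\simeq P\otimes p_Y^*N_{ab}$$
*for line bundles $N_{ab}$ on $Y|_{S_{ab}}$. Then $\mathrm D(M)\simeq\mathrm D(Y,\alpha)$ for some $\alpha\in H^2(Y^{\rm an},\mathcal O^*)$.*

*Proof.* The sheaves $P_y$ are simple, so the endomorphisms of $P$ over an open subset of $Y$ are the functions on that subset. Composing the given isomorphisms on triple overlaps therefore trivializes $N_{ab}\otimes N_{bc}\otimes N_{ca}$, compatibly on quadruple overlaps. These data define a gerbe on $Y$, and the copies of $P$ glue to a twisted sheaf on $M\times_SY$.

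Convolve this kernel with its adjoint kernel, in either order. The results are supported on $Y\times_SY$ and $M\times_SM$. Over each $S_a$ they are the analytifications of the corresponding algebraic convolutions, so there they are isomorphic to the structure sheaves of the diagonals. Hence both are line bundles on the diagonals, and the twisted kernel defines an equivalence. ∎

### 6.2. Twists of Beauville–Mukai systems

*Proof of Theorem 1.1.* Take $Y=M_0$, and let $P$ be Arinkin's Poincaré sheaf. It is flat over both factors and induces an autoequivalence; see [Ari13], and [ADM16] for these linear systems. Translation by a local section of the Jacobian tensors $P$ by a line bundle from the other factor [Ari13, Section 6].

By Proposition 6.1, $\mathrm D(M)\simeq\mathrm D(M_0,\alpha)$. Since $M_0$ is of $\mathrm{K3}^{[g]}$-type, we have $b_3(M_0)=0$, so $\alpha$ is flat. Apply Theorem 1.3. ∎

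### 6.3. Torsors under abelian schemes

*Proof of Theorem 1.2.* Let $M_0\to S$ be the abelian scheme and $Y$ its dual. Both are smooth projective varieties. The Poincaré bundle induces an equivalence [Muk87], and its biextension structure supplies the isomorphisms required in Proposition 6.1.

Thus $\mathrm D(M)\simeq\mathrm D(Y,\alpha_\xi)$, where $\xi\in H^1(S^{\rm an},M_0)$ is the class of the torsor and $\xi\mapsto\alpha_\xi$ is a homomorphism.

Since $M$ is Kähler, the topological class of $\xi$ is torsion [CHL19, Section 2]. So $N\xi=\exp(\zeta)$ for some $N>0$ and some $\zeta\in H^1(S,\operatorname{Lie}M_0)$. The gerbes $\alpha_{\exp(t\zeta)}$, for $t\in[0,1]$, join the trivial gerbe to $\alpha_\xi^N$. Hence $\alpha_\xi^N$ has zero image in $H^3(Y,\mathbb Z)$, and $\alpha_\xi$ is flat. Apply Theorem 1.3. ∎
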